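# Exactly Flat Topological Bands for Ultracold Atoms from Nearest-Neighbor Tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A static lattice with finite-range tunneling cannot have an isolated Chern band that is exactly flat, nor one whose quantum geometry is exactly ideal. We show that periodic driving removes both obstructions, at finite frequency and finite amplitude. For any flux per plaquette between zero and half a flux quantum, we construct a spatially uniform drive of a four-component Harper-Hofstadter lattice that uses only on-site couplings and nearest-neighbor tunneling. Its Floquet spectrum contains a gapped, dispersionless level whose states are those of the lowest Landau level sampled on the lattice. We give explicit bounds on the period and the gap. The drive can also be made smooth in time, or realized with spinless particles. For bosons with a pulsed Hubbard interaction of any strength, the Laughlin states and their quasihole states are exact Floquet eigenstates, and so do not heat.

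## I. INTRODUCTION

A car cannot roll sideways, yet it can be parked. Forward and backward motions combine into a lateral displacement, and the smaller the displacement, the shorter the maneuver. Periodically driven optical lattices rely on the same principle: a cycle of available couplings produces couplings that the static lattice lacks.

This is one of the main routes to topological bands reviewed by Cooper, Dalibard, and Spielman (2019). Their review identifies two difficulties on the way to fractional quantum Hall (FQH) states. Flattening a Chern band requires tunneling beyond nearest neighbors, and a driven interacting gas generically heats.

For static lattices the first difficulty is a theorem. With finitely many orbitals per cell and finite-range hopping, an isolated flat band has zero Chern number (Chen *et al.*, 2014). Zhao *et al.* (2026) added a second obstruction. No isolated Chern band of such a model can be ideal, meaning that the trace of its quantum metric equals the magnitude of its Berry curvature (Roy, 2014).

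The known exact constructions therefore each give something up. The lattice Landau level of Kapit and Mueller (2010) needs hopping of unbounded range, as do its generalizations (Atakişi and Oktel, 2013; Herzog-Arbeitman *et al.*, 2026). The critical topological flat bands of Li *et al.* (2026) and Liu, Hu, and Fang (2026) have finite range but no gap. The optical flux lattice of Sommer and Cooper (2025) is exactly flat and ideal in the adiabatic limit of infinite depth. Driven lattices can have exactly flat bands, but the examples known to us have zero Chern number (Rudner *et al.*, 2013; Leng and Van, 2026). Driven FQH states have been obtained approximately, at high frequency (Grushin *et al.*, 2014; Anisimovas *et al.*, 2015; Hudomal *et al.*, 2019).

Here we construct a driven lattice that has nearest-neighbor tunneling, a gap, exact flatness, a nonzero Chern number and ideal geometry all at once. To our knowledge it is the first. The mechanism is that a hop of range $l$ and amplitude $\theta$ can be synthesized *exactly* in a time of order $l^2|\theta|^{1/2l}$ or less. For amplitudes that fall off as a Gaussian these times have a finite sum, so hops of all ranges fit into one period.

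We define the model and state the result in Sec. II. We build the drive in Sec. III and derive its spectrum in Sec. IV. Section V treats interactions, and Sec. VI discusses limitations. The longer derivations are in the appendices.

## II. LANDAU LEVELS ON A DRIVEN LATTICE

### A. The model

Consider a square lattice with sites $(j,m)$ and flux $2\pi\alpha$ per plaquette, where $0<\alpha<1/2$. In the Landau gauge the hopping operators are

$$(X\psi)(j,m)=e^{2\pi i\alpha m}\psi(j+1,m),\qquad (Y\psi)(j,m)=\psi(j,m+1).\tag{1}$$

The atoms have four internal states $|0\rangle,\dots,|3\rangle$. We allow Hamiltonians

$$H(t)=M_0(t)+M_x(t)X+M_y(t)Y+\mathrm{H.c.},\qquad \|H(t)\|\le J,\tag{2}$$

where the $M$'s are position-independent $4\times4$ matrices of period $T$. The evolution $U$ over one period has spectral values $e^{-i\epsilon T/\hbar}$, which define the quasi-energies $\epsilon$.

### B. The sampled Landau level

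The continuum lowest Landau level is spanned by

$$\psi_\sigma(x,y)=e^{2\pi i\sigma x}\,e^{-\pi(\sigma+\alpha y)^2/\alpha},\qquad\sigma\in\mathbb R.\tag{3}$$

Let $\mathcal L$ be the space obtained by restricting its normalizable states to the lattice sites. This is the flat level of Kapit and Mueller. It is a closed subspace with $\alpha$ states per site (Appendix A).

We recall its topology and geometry. For $\alpha=p/q$ in lowest terms, $\mathcal L$ consists of $p$ bands. At momentum $\mathbf k=2\pi(\kappa,\kappa')$ a basis is

$$\Psi_r=\sum_{I\equiv r\ (\mathrm{mod}\ p)}e^{-2\pi i\kappa' I/\alpha}\,\psi_{\kappa+I},\qquad r=0,\dots,p-1.\tag{4}$$

Under $\kappa'\to\kappa'+1/q$ each state acquires a constant phase. Under $\kappa\to\kappa+1$ one has $\Psi_r\to e^{2\pi i\kappa'/\alpha}\Psi_{r+1}$, a transformation with determinant $\pm e^{2\pi iq\kappa'}$. This winds once across the Brillouin zone, so the total Chern number has $|\mathcal C|=1$.

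With $u=I+\alpha m$, the periodic part of $\Psi_r$ is

$$e^{-\pi\kappa^2/\alpha}\sum_{I\equiv r}\exp\{-\pi[u^2+2u(\kappa+i\kappa')]/\alpha\}.$$

Up to normalization this is holomorphic in $k_x+ik_y$, which is the condition for ideal geometry (Claassen *et al.*, 2015).

### C. Statement of the result

Put $w=1-2\alpha$, and define

$$\Theta(\gamma)=\sum_{l\in\mathbb Z}e^{-\pi\gamma l^2/2},\qquad \eta(\gamma)=e^{-\pi\gamma/12}\prod_{n\ge1}(1-e^{-2\pi\gamma n}),$$

$$T=\frac{850\,\hbar}{w^3J},\qquad s=\frac{8\alpha\sqrt{2w}\;\eta(1)^3\eta(w)^3}{25\,\Theta(1)\,\Theta(w)}.\tag{5}$$

We shall construct drives of the form (2) with period $T$, labeled by a phase $0<\chi<\pi$, and prove the following.

**(i)** *The eigenspace of $U$ at $\epsilon=0$ is exactly $|0\rangle\otimes\mathcal L$. In particular, for $\alpha=1/q$ it is a single, exactly flat, ideal band with $|\mathcal C|=1$.*

**(ii)** *This level is isolated. For $\pi-s\le\chi\le\pi-s/2$, the gap on each side is at least $\hbar s/T$.*

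**(iii)** *Take $\alpha=p/q$, and place bosons on a torus made of whole magnetic unit cells. Apply a Hubbard interaction pulse of area $g$ once per period. For all $(\chi,g)$, the sampled $\nu=1/2$ Laughlin states and their quasihole states are Floquet eigenstates with $\epsilon=0$. For almost all $(\chi,g)$ they span the whole $\epsilon=0$ eigenspace, for every such torus and every particle number.*

## III. IMPLEMENTATION OF THE DRIVE

### A. Separating the two directions

Our starting point is the operator

$$D=\sum_{n,l\in\mathbb Z}(-1)^{n+l+nl}\,e^{-\pi(n^2+wl^2)/2}\,X^nY^l.\tag{6}$$

Acting on (3), it gives

$$D\psi_\sigma=\psi_\sigma\sum_{n,l}(-1)^{n+l+nl}e^{-\pi(n^2+l^2)/2}\,e^{2\pi i(\sigma+\alpha m)(n+il)}=0.$$

The sum vanishes by the identity of Perelomov (1971), on which the Kapit-Mueller model also rests. In Appendix A we prove the stronger statement

$$\ker D=\mathcal L,\qquad \|D\psi\|\ge\alpha\sqrt{2w}\;\eta(1)^3\eta(w)^3\,\|\psi\|\quad\text{for }\psi\perp\mathcal L.\tag{7}$$

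Unlike the Kapit-Mueller Hamiltonian, $D$ is not Hermitian. Its advantage is that the two directions are coupled only through the parity of $l$. At any flux it is therefore a sum of just two products,

$$D=f_1(X)g_1(Y)+f_2(X)g_2(Y),\tag{8}$$

$$f_c(X)=\sum_n(-1)^{n+c+nc}e^{-\pi n^2/2}X^n,\qquad g_c(Y)=\sum_{l\equiv c\ (\mathrm{mod}\ 2)}e^{-\pi wl^2/2}Y^l.$$

We shall realize (8) as a two-path interferometer. An atom goes from $|0\rangle$ to $|1\rangle$ or $|2\rangle$ while moving along $y$, and then to $|3\rangle$ while moving along $x$. The Landau level will be the dark space of this interferometer.

### B. The two arms

For internal states $a\ne b$ and a unitary lattice operator $Z$, define the rotation

$$R_{ab}(\theta;Z)=\exp\big[\theta\,(|a\rangle\langle b|\,Z-|b\rangle\langle a|\,Z^\dagger)\big].\tag{9}$$

Consider the ordered product

$$V=\prod_{l\in\mathbb Z}\ \prod_{c=1,2}R_{c0}(\theta_{l,c};Z^l),\tag{10}$$

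with the factors applied in order of increasing $l$, and $c=1$ before $c=2$. In Appendix B we show that, for any real $b_{l,c}$ with $\sum|b_{l,c}|\le4/5$, there are angles with $\sum|\theta_{l,c}|\le1$ such that

$$\langle c|V|0\rangle=\sum_lb_{l,c}Z^l,\qquad \sum_{|l|\ge n,\,c}|\theta_{l,c}|\le2.2\sum_{|l|\ge n,\,c}|b_{l,c}|.\tag{11}$$

The angles are found by a geometrically convergent iteration. The argument adapts to three levels the infinite quantum signal processing of Dong *et al.* (2022).

We use (11) twice. The unitary $V_y$ acts on the states $0,1,2$, and $V_x$ acts on $3,1,2$, with $|3\rangle$ in the role of $|0\rangle$. They are chosen so that

$$\langle c|V_y|0\rangle=\frac{4\,g_c(Y)}{5\,\Theta(w)},\qquad \langle c|V_x|3\rangle=\frac{2\,f_c(X)}{5\,\Theta(1)}.$$

Since $f_c(X)$ is Hermitian, the product $W=V_x^\dagger V_y$ satisfies

$$\langle3|W|0\rangle=\beta D,\qquad\beta=\frac{8}{25\,\Theta(1)\Theta(w)}.\tag{12}$$

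In both cases $\sum_c|b_{l,c}|=\tfrac45e^{-\pi\gamma l^2/2}/\Theta(\gamma)$, with $\gamma=1$ for $V_x$ and $\gamma=w$ for $V_y$. Using $(n+j)^2\ge n^2+j^2$ for $n,j\ge0$ in (11), we obtain

$$\sum_{|l|\ge n,\,c}|\theta_{l,c}|\le4\,e^{-\pi\gamma n^2/2}.\tag{13}$$

### C. Long-range hops from nearest-neighbor pulses

We call (9) a *pulse* when $Z$ is $1$, $X^{\pm1}$ or $Y^{\pm1}$. A pulse is generated in a time $\hbar|\theta|/J$ by $H=\pm iJ(|a\rangle\langle b|Z-\mathrm{H.c.})$, which has the form (2).

The other rotations in (10) must be built from pulses. For distinct $a,b,c$ and $0\le\theta\le\pi/2$, we derive in Appendix C the exact identity

$$R_{ac}(\theta;ZZ')=R_{ab}(\mu;Z)\,R_{bc}(\mu';Z')\,R_{ab}(-\mu';Z)\,R_{bc}(-\mu;Z'),\tag{14}$$

$$\tan\mu=\sin\mu'=\sqrt{\sin\theta},\qquad 0\le\mu,\mu'\le\pi/2.$$

Negative $\theta$ is covered by $Z\to-Z$. This is the parking maneuver, whose square-root cost is familiar from the Solovay-Kitaev algorithm (Dawson and Nielsen, 2006). Because (14) is an operator identity, the intermediate state $b$ need not be empty.

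Equation (14) splits a rotation of range $n=|l|\ge2$ into four rotations of range at most $\lceil n/2\rceil$. After $d=\lceil\log_2n\rceil$ rounds only pulses remain. There are at most $4^d$ of them, and the sine of each angle is at most $|\sin\theta|^{1/2^d}$ in magnitude. Since $2^d<2n$, a rotation of range $n\ge1$ with $|\theta|\le1$ equals a product of

$$\text{at most }4n^2\text{ pulses, each of angle at most }\tfrac\pi2|\theta|^{1/2n}.\tag{15}$$

### D. The complete cycle

By (13) and (15), the four rotations in (10) with $|l|=n$ require at most $16n^2$ pulses, each of angle at most $\pi e^{-\pi\gamma n/4}$. The angles of all the pulses in $V$ therefore add up to at most

$$1+16\pi\sum_{n\ge1}n^2e^{-\pi\gamma n/4}\le1+\frac{2048}{\pi^2\gamma^3}<\frac{209}{w^3}.\tag{16}$$

Here we used $\sum n^2e^{-an}=\cosh(a/2)/[4\sinh^3(a/2)]\le2/a^3$.

The infinite sequence of pulses thus takes a finite time. Its propagator is the norm limit of the finite products, since omitting pulses changes a propagator by at most the sum of their angles. The reversed sequence, with opposite angles, gives $V^\dagger$.

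One period consists of four steps:

1. Apply $W$.
2. Apply $H=J|3\rangle\langle3|$ for a time $\hbar\chi/J$.
3. Apply $W^\dagger$.
4. Apply $H=J(1-|0\rangle\langle0|)$ for a time $\hbar\chi/J$.

These steps last less than $(836/w^3+2\pi)\hbar/J$. They fit into the period (5), leaving an idle interval longer than $7\hbar/J$.

## IV. CONSEQUENCES FOR THE FLOQUET SPECTRUM

### A. The flat level and its gap

The Floquet operator is

$$U=e^{-i\chi(1-\Pi)}e^{-i\chi Q},\qquad\Pi=|0\rangle\langle0|,\qquad Q=W^\dagger|3\rangle\langle3|W.\tag{17}$$

Products of this kind, built from two projectors, are standard in quantum algorithms (Gilyén *et al.*, 2019; Low and Chuang, 2019). By (7) and (12),

$$\mathcal K_0\equiv\operatorname{ran}\Pi\cap\ker Q=|0\rangle\otimes\mathcal L,\qquad \mathcal K_3\equiv\ker\Pi\cap\operatorname{ran}Q=W^\dagger(|3\rangle\otimes\ker D^\dagger).$$

We have $U=1$ on $\mathcal K_0$ and $U=e^{-2i\chi}$ on $\mathcal K_3$.

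To locate the rest of the spectrum, note that $e^{i\chi}U-1=(e^{i\chi}-1)(\Pi-Q)e^{-i\chi Q}$. Hence

$$(e^{i\chi}U-1)(e^{i\chi}U-1)^\dagger=4\sin^2(\chi/2)\,(\Pi-Q)^2.\tag{18}$$

The operator $(\Pi-Q)^2$ commutes with both projectors. On $\operatorname{ran}\Pi$ it equals $1-\beta^2D^\dagger D$. On $\operatorname{ran}Q$ it is unitarily equivalent to $1-\beta^2DD^\dagger$. On their common kernel it vanishes, and these three subspaces span a dense set.

By (7), the nonzero spectra of $\beta^2D^\dagger D$ and $\beta^2DD^\dagger$ are bounded below by $s^2$. Thus $(\Pi-Q)^2\le1-s^2$ on the orthogonal complement of $\mathcal K_0\oplus\mathcal K_3$. On this complement, (18) gives

$$\chi-\omega\le\frac{\epsilon T}{\hbar}\le\chi+\omega,\qquad\omega=2\arcsin\!\Big(\sqrt{1-s^2}\,\sin\frac\chi2\Big)<\chi.\tag{19}$$

The eigenspace at $\epsilon=0$ is therefore $\mathcal K_0$. In units of $\hbar/T$, the gap above it is at least $\chi-\omega>0$, and the gap below it is at least $2\pi-2\chi>0$. Since $\omega\le\pi-2s$, both gaps are at least $s$ when $\pi-s\le\chi\le\pi-s/2$. This proves (i) and (ii).

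### B. Smooth drives and spinless particles

Abrupt switching is not essential, because only the area of a pulse matters. Give each pulse that stems from range $n\ge1$ a smooth, compactly supported envelope of duration $\tau/n^4$, and the remaining steps a duration $\tau$. The total time is finite, since $\sum n^2/n^4$ converges.

The $r$th derivative of such an envelope is $O(n^{4r+4}e^{-\pi wn/4})$, which tends to zero as $n\to\infty$. Hence $H(t)$ is infinitely differentiable, including at the instants where pulses accumulate. Taking $\tau$ large enough ensures $\|H\|\le J$. The operator $U$ is unchanged, and the period is longer by a finite factor.

Internal states are not essential either. Place the labels $0,\dots,3$ on the corners of a $2\times2$ cell of a square lattice. Nearest-neighbor bonds provide the rotations with $Z=1$ along the sides of the cell, and those with $Z=X^{\pm1},Y^{\pm1}$ between facing corners of adjacent cells.

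Equation (14) first gives the diagonals of the cell. It then allows either label of an intercell rotation to be changed, so every pulse is reached in a bounded number of rounds. A pulse of angle $\theta$ is thereby replaced by a bounded number of pulses of angle $O(|\theta|^{1/K})$, with $K$ fixed. The sum corresponding to (16) still converges. The same $U$ is thus realized by spinless particles with nearest-neighbor hopping on a simple square lattice.

### C. A finite number of pulses

For rational $\alpha$, no finite sequence of pulses can give an isolated flat Chern band. Each pulse has finite range, so $(U-e^{-i\epsilon T/\hbar})^\dagger(U-e^{-i\epsilon T/\hbar})$ would be a finite-range Hamiltonian with that same band, contradicting Chen *et al.* (2014). Our drive escapes this argument because $U$ has unbounded range even though $H(t)$ does not.

Finite sequences nevertheless converge rapidly. Dropping all rotations with $|l|\ge n$ leaves $N_p=O(n^3)$ pulses. By (13), this changes $U$ in norm by at most

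$$\delta=16\,e^{-\pi wn^2/2}.$$

The spectrum of a unitary operator then moves by an angle of at most $\pi\delta/2$. For $\chi$ as in (ii) and $\delta<s/\pi$, the gaps stay open as the dropped angles are scaled to zero, so the Chern number is preserved. The bandwidth is at most $\pi\delta\hbar/T$. It therefore falls at least as fast as $\exp(-\mathrm{const}\times N_p^{2/3})$, at fixed period and fixed maximum amplitude.

## V. INTERACTION EFFECTS

### A. Exact Laughlin states

Take $\alpha=p/q$ and $N$ bosons on an $L_x\times L_y$ torus, with $L_y$ a multiple of $q$. There are $N_s=L_xL_y$ sites and $N_\phi=\alpha N_s$ flux quanta.

The identities of Secs. III.B and III.C hold for any unitaries $X$ and $Y$, so (17) remains valid on the torus. The Bloch matrices of $D$ are continuous in $\mathbf k$, so by (7) each has a kernel of dimension $p$, spanned by (4). The flat level thus consists of the $N_\phi$ continuum Landau-level states of the torus, sampled on the sites.

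During the idle interval we switch on the Hubbard interaction $\hat V=\frac12\sum_{\mathbf r}\hat n_{\mathbf r}(\hat n_{\mathbf r}-1)$, with integrated strength $\hbar g$. The many-body Floquet operator is

$$\hat F=e^{-ig\hat V}e^{-i\chi\hat A}e^{-i\chi\hat B},\tag{20}$$

where $\hat A$ and $\hat B$ are the second-quantized forms of $1-\Pi$ and $Q$. All three generators are nonnegative, and $\hat F=1$ on their common kernel $\mathcal Z$. A state lies in $\mathcal Z$ precisely when all atoms are in the flat level and no site is doubly occupied.

To identify $\mathcal Z$, lift such a state to its unique continuum wavefunction $\Phi(\mathbf r_1,\dots,\mathbf r_N)$. Fix $\mathbf r_3,\dots,\mathbf r_N$ on sites. As a function of $\mathbf r$, the amplitude $\Phi(\mathbf r,\mathbf r,\mathbf r_3,\dots)$ is a lowest-Landau-level function for flux $2N_\phi$. Unless it vanishes identically, it has exactly $2N_\phi$ zeros. But it vanishes on all $N_s>2N_\phi$ sites, so it is zero for every $\mathbf r$. The same count, applied to each remaining coordinate, removes the restriction to sites.

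Thus $\mathcal Z$ is exactly the sampled space of zero modes of the continuum contact interaction. These are the two Laughlin states for $N_\phi=2N$ (Haldane and Rezayi, 1985), and their quasihole states for $N_\phi>2N$. They return to themselves after every period, whatever the value of $g$. As in the embedding method of Shiraishi and Mori (2017), they avoid thermalization because each generator annihilates them separately.

### B. Uniqueness

The orthogonal complement of $\mathcal Z$ is invariant under $\hat F$ and has some finite dimension $d$. On it, $\det(\hat F-1)$ is an analytic function of $(\chi,g)$. Along $\chi=g=\lambda\to0$,

$$\det(\hat F-1)=(-i\lambda)^d\det(\hat A+\hat B+\hat V)+O(\lambda^{d+1}).$$

The leading coefficient is nonzero, because $\hat A+\hat B+\hat V$ is positive definite on this complement. The zeros of the determinant therefore have measure zero. So does their union over the countably many choices of $L_x$, $L_y$ and $N$. This proves (iii).

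The same two arguments apply to a $(k+1)$-body on-site repulsion when $\alpha<1/(k+1)$. They then give the bosonic states of Read and Rezayi (1999).

### C. Static interactions

The interaction need not be pulsed. Add a fifth state $|4\rangle$, and let atoms interact on site, at all times, only when they are in that state. During the idle interval, apply $R_{40}(\pi/2;1)$ followed by its inverse.

A state in $\mathcal Z$ never feels this interaction. The fifth state is empty during steps 1–4, and the transfer preserves the absence of doubly occupied sites. Uniqueness follows as in Sec. V.B, with $\hat V$ replaced by the time integral of the interaction in the interaction picture. This integral is nonnegative. Its kernel within the flat level is again $\mathcal Z$, since at one instant all the atoms are in $|4\rangle$.

## VI. OUTLOOK

Our result establishes what driving can achieve in principle, and it is not yet an experimental protocol. We have made no attempt to optimize the constants. At $\alpha=1/4$, Eq. (5) gives $s\approx7.5\times10^{-3}$ and guarantees a gap of only about $10^{-6}J$.

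There are three further limitations. The Landau-level form of the states holds stroboscopically and during the idle interval, but not throughout the micromotion. The atoms must not interact while they tunnel. Finally, (iii) concerns exact eigenstates, and implies neither a many-body gap nor stability against errors in the pulses.

The method extends beyond Landau levels. With $r+2$ internal states, the construction of Sec. III applies to any sum of $r$ products $f_c(X)g_c(Y)$ whose coefficients are real and have Gaussian decay. It remains open whether an exactly flat Chern band can be obtained with only two bands, or with a drive that contains finitely many harmonics.

## VII. SUMMARY

We have shown that the no-go theorems for flat and for ideal Chern bands do not extend to periodically driven lattices. Bounded nearest-neighbor tunneling, modulated with a finite period, can produce an exact and gapped lattice Landau level. With suitably timed or state-selective on-site interactions, the same drive has Laughlin states as exact Floquet eigenstates.

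## APPENDIX A: THE KERNEL OF $D$

### 1. Gaussian matrices

For $0<\rho<1$, $\gamma>0$ and centers $y_I=y_0+I/\rho$, define the bounded operator on $\ell^2(\mathbb Z)$

$$G(m,I)=e^{-\pi\gamma\rho(m-y_I)^2}.$$

We claim that, for every $y_0$,

$$\|Gx\|\ge\eta(\gamma)^3\sqrt{\gamma(1-\rho)}\;\|x\|.\tag{A1}$$

We use an explicit left inverse, which is a form of the dual Gaussian window of Janssen (1994). Let

$$e_u=\sum_{v\ge u}(-1)^ve^{-\pi\gamma(v+1/2)^2},\qquad E(\zeta)=\sum_{u\in\mathbb Z}e_u\zeta^u.$$

The summand is odd under $v\to-1-v$, so $e_{-u}=e_u$. The series alternates, so $|e_u|\le e^{-\pi\gamma(|u|+1/2)^2}$. Moreover,

$$(1-\zeta^{-1})E(\zeta)=\sum_u(-1)^ue^{-\pi\gamma(u+1/2)^2}\zeta^u.$$

At $\zeta=e^{2\pi\gamma n}$ with integer $n$, the terms on the right cancel in pairs. Hence $E(e^{2\pi\gamma n})=0$ for $n\neq0$. Jacobi's identity gives

$$E(1)=\sum_{v\ge0}(-1)^v(2v+1)e^{-\pi\gamma(v+1/2)^2}=\eta(\gamma)^3.$$

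Let $m_I=\lfloor y_I+1/2\rfloor$, and set

$$L(I,m)=\eta(\gamma)^{-3}\,e_{m-m_I}\,e^{\pi\gamma\rho(m-y_I)^2}.$$

Then $(LG)(I,I+n)$ is proportional to $E(e^{2\pi\gamma n})$ and equals one for $n=0$. Thus $LG=1$. Also,

$$|L(I,m)|\le\eta(\gamma)^{-3}e^{-\pi\gamma(1-\rho)(|m-m_I|+1/2)^2}.$$

The $m_I$ are distinct because $1/\rho>1$. Comparison with a Gaussian integral therefore bounds every row sum and column sum of $|L|$ by $\eta(\gamma)^{-3}[\gamma(1-\rho)]^{-1/2}$. The Schur test gives (A1). The relation $LG=1$ also holds on bounded sequences, which shows that the states (4) are independent.

### 2. Counting states

By (A1), the range of $G$ is closed. Its projector is $P=GG^+$, where $G^+=(G^\dagger G)^{-1}G^\dagger$. By translation covariance, $G(m,I)G^+(I,m)=h(y_I-m)$ for a single function $h$ with Gaussian decay.

The relation $G^+G=1$ gives $\sum_mh(y-m)=1$, and so $\int h=1$. Hence the average of $P(m,m)=\sum_Ih(y_I-m)$ over one period $1/\rho$ of $y_0$ equals $\rho$.

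### 3. Factorization

Write $\psi(j,m)=\int_0^1d\kappa\,e^{2\pi i\kappa j}\varphi_\kappa(m)$, so that $X$ acts as $e^{2\pi i(\kappa+\alpha m)}$. Put $\lambda=1-\alpha$ and $S=\operatorname{diag}[(-1)^m]$. At each $\kappa$ we need three Gaussian matrices:

| Matrix | $\rho$ | $\gamma$ | Centers |
|---|---|---|---|
| $G_0$ | $\alpha$ | $1$ | $-(\kappa+I)/\alpha$ |
| $G_1$ | $\lambda$ | $1$ | $y_I=(\kappa+I-\frac12)/\lambda$ |
| $G_2$ | $\lambda$ | $w$ | the same $y_I$ |

By (3), the fiber of $\mathcal L$ at $\kappa$ is $\operatorname{ran}G_0$. Since $\alpha+\lambda=1$,

$$(G_1^\dagger SG_0)(I,I')\propto\sum_m(-1)^me^{-\pi(m-I+I'+1/2)^2}=0.$$

The ranges of $G_0$ and $SG_1$ are thus orthogonal. By the count above, the projector onto the remaining states has nonnegative diagonal elements with $\kappa$-average $1-\alpha-\lambda=0$. It vanishes for almost all $\kappa$, so the fiber of $\mathcal L^\perp$ is $\operatorname{ran}SG_1$.

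Poisson summation over $n$ in (6) gives

$$D_\kappa(m,m+l)=\sqrt2\,(-1)^l\sum_I\exp\!\big\{-2\pi[\lambda(y_I-m)-l/2]^2-\pi wl^2/2\big\}.$$

Because $w=2\lambda-1$, the exponent equals $-\pi w\lambda(m-y_I)^2-\pi\lambda(m+l-y_I)^2$. Therefore

$$D_\kappa=\sqrt2\,(SG_2)(SG_1)^\dagger.\tag{A2}$$

This annihilates $\operatorname{ran}G_0$. On $\operatorname{ran}SG_1$, Eq. (A1) bounds $(SG_1)^\dagger$ below by $\eta(1)^3\sqrt\alpha$. It also bounds $SG_2$ below by $\eta(w)^3\sqrt{w\alpha}$. This proves (7).

## APPENDIX B: THE ROTATION ANGLES

All norms in this appendix are $\ell^1$ norms. Expand each exponential in (10). A term of degree $d$ is a monomial in the angles times an ordered product of generators with indices $l_1\le\dots\le l_d$. The absolute values of the monomials of degree $d$, including their factorials, sum to $\|\theta\|^d/d!$.

Acting on $|0\rangle$, such a product contributes to $\langle c|V|0\rangle$ only for odd $d$, and for at most one $c$. It then gives

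$$\pm Z^{\,l_1-l_2+l_3-\dots+l_d},$$

and the exponent lies between $l_1$ and $l_d$.

The coefficients of $\langle c|V|0\rangle$ are therefore $\theta+\mathcal N(\theta)$, where $\mathcal N$ collects the odd degrees $d\ge3$. For $\|\theta\|\le1$,

$$\|\mathcal N(\theta)\|\le\sinh1-1<0.18,\qquad \|\partial\mathcal N/\partial\theta_{l,c}\|\le\cosh1-1<0.544.$$

For $\|b\|\le4/5$, the map $\theta\mapsto b-\mathcal N(\theta)$ is thus a contraction of the unit ball into itself. Its fixed point gives the first part of (11).

Let $b'$ be the restriction of $b$ to $|l|<n$, and let $\theta'$ be the corresponding fixed point. By the bound on the exponents, the iteration started from zero stays supported in $|l|<n$, and hence so does $\theta'$. The contraction estimate gives

$$\|\theta-\theta'\|\le\frac{\|b-b'\|}{1-0.544}\le2.2\,\|b-b'\|,$$

which implies the second part of (11).

## APPENDIX C: THE FOUR-ROTATION IDENTITY

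On the states $a,b,c$, conjugation by $|a\rangle\langle a|Z+|b\rangle\langle b|+|c\rangle\langle c|Z'^\dagger$ reduces (14) to the case $Z=Z'=1$. The generators of $R_{ab}$, $R_{bc}$ and $R_{ac}$ then obey the commutation relations of the quaternions $\mathsf i/2$, $\mathsf j/2$ and $\mathsf k/2$. It suffices to show that

$$e^{\mathsf j\mu'/2}e^{-\mathsf i\mu'/2}=e^{-\mathsf i\mu/2}e^{\mathsf k\theta/2}e^{\mathsf j\mu/2}.$$

Write $c_x=\cos(x/2)$ and $s_x=\sin(x/2)$. The left side is

$$c_{\mu'}^2+c_{\mu'}s_{\mu'}(\mathsf j-\mathsf i)+s_{\mu'}^2\,\mathsf k,$$

and the right side is

$$(c_\mu^2c_\theta-s_\mu^2s_\theta)+c_\mu s_\mu(c_\theta+s_\theta)(\mathsf j-\mathsf i)+(c_\mu^2s_\theta-s_\mu^2c_\theta)\,\mathsf k.$$

They agree when

$$(c_\theta+s_\theta)\cos\mu=1,\qquad\cos\mu'=c_\theta-s_\theta,\qquad\sin\mu'=(c_\theta+s_\theta)\sin\mu.$$

Since $(c_\theta\pm s_\theta)^2=1\pm\sin\theta$, all three conditions follow from $\tan\mu=\sin\mu'=\sqrt{\sin\theta}$.

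## REFERENCES

Anisimovas, E., G. Žlabys, B. M. Anderson, G. Juzeliūnas, and A. Eckardt (2015), arXiv:1504.03583.

Atakişi, H., and M. Ö. Oktel (2013), arXiv:1309.5335.

Chen, L., T. Mazaheri, A. Seidel, and X. Tang (2014), J. Phys. A **47**, 152001; arXiv:1311.4956.

Claassen, M., C. H. Lee, R. Thomale, X.-L. Qi, and T. P. Devereaux (2015), Phys. Rev. Lett. **114**, 236802.

Cooper, N. R., J. Dalibard, and I. B. Spielman (2019), Rev. Mod. Phys. **91**, 015005; arXiv:1803.00249.

Dawson, C. M., and M. A. Nielsen (2006), Quantum Inf. Comput. **6**, 81.

Dong, Y., L. Lin, H. Ni, and J. Wang (2022), arXiv:2209.10162.

Gilyén, A., Y. Su, G. H. Low, and N. Wiebe (2019), in *Proceedings of the 51st ACM Symposium on Theory of Computing*, p. 193.

Grushin, A. G., Á. Gómez-León, and T. Neupert (2014), Phys. Rev. Lett. **112**, 156801.

Haldane, F. D. M., and E. H. Rezayi (1985), Phys. Rev. B **31**, 2529.

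Herzog-Arbeitman, J., R.-H. Liu, J. Hu, and C. Fang (2026), arXiv:2611.25010.

Hudomal, A., N. Regnault, and I. Vasić (2019), arXiv:1908.07006.

Janssen, A. J. E. M. (1994), Appl. Comput. Harmon. Anal. **1**, 350.

Kapit, E., and E. Mueller (2010), Phys. Rev. Lett. **105**, 215303.

Leng, B., and V. Van (2026), arXiv:2601.19028.

Li, Y.-Q., Y.-J. Wang, P.-H. Lin, B. Wang, and Z.-D. Song (2026), arXiv:2603.12258.

Liu, R.-H., J. Hu, and C. Fang (2026), arXiv:2603.24672.

Low, G. H., and I. L. Chuang (2019), Quantum **3**, 163.

Perelomov, A. M. (1971), Theor. Math. Phys. **6**, 156.

Read, N., and E. Rezayi (1999), Phys. Rev. B **59**, 8084.

Roy, R. (2014), Phys. Rev. B **90**, 165139.

Rudner, M. S., N. H. Lindner, E. Berg, and M. Levin (2013), Phys. Rev. X **3**, 031005.

Shiraishi, N., and T. Mori (2017), Phys. Rev. Lett. **119**, 030601.

Sommer, O. E., and N. R. Cooper (2025), arXiv:2509.01481.

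Zhao, L., Y. Ge, S. Ryu, and J. Yu (2026), arXiv:2607.20624.
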